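\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Poisson spacings for values of generic diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\geq 2$ and $k\geq 4d-2$. We show that the normalized values of a topologically generic positive diagonal form of degree $d$ in $k$ variables converge to a Poisson process along a subsequence. In particular, their gaps are exponentially distributed along this subsequence. The forms with this property have Hausdorff codimension at most $2d-2$. For $d=2$ this gives the full Berry--Tabor law, along a sequence of energies, for generic rectangular boxes in every dimension $k\geq 6$.
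\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\geq d\geq 2$. To a vector $\bm\alpha\in\R_{>0}^k$ we attach the form
$$q_{\bm\alpha}(\bm x)=\alpha_1x_1^d+\dots+\alpha_kx_k^d$$
and the volume $c(\bm\alpha)$ of $\{\bm\xi\in\R_{>0}^k: q_{\bm\alpha}(\bm\xi)\leq 1\}$. Let $\Lambda_1\leq\Lambda_2\leq\dots$ be the numbers $c(\bm\alpha)q_{\bm\alpha}(\bm x)^{k/d}$, $\bm x\in\Z_{>0}^k$, listed with multiplicity. They satisfy $\Lambda_j\sim j$, and they do not change if $\bm\alpha$ is multiplied by a positive scalar. We call $q_{\bm\alpha}$ \emph{Poissonian along} a sequence $X_n\to\infty$ if
\begin{equation}\label{poisson}
\frac{\operatorname{meas}\big\{\tau\in[0,X_n]: \#\{j:\Lambda_j\in\tau+I_i\}=\nu_i \text{ for all } i\big\}}{X_n}\longrightarrow\prod_{i}\frac{|I_i|^{\nu_i}}{\nu_i!}e^{-|I_i|}
\end{equation}
for every finite collection of disjoint bounded intervals $I_i$ and integers $\nu_i\geq 0$.

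For $d=2$ the $\Lambda_j$ are the unfolded Dirichlet eigenvalues of a rectangular box, and \eqref{poisson} is the law predicted by Berry and Tabor \cite{BT}. In general one expects \eqref{poisson} for almost all $\bm\alpha$ and every sequence $X_n\to\infty$. Blomer and Li \cite{BL} state this expectation and regard it as out of reach for every pair $(k,d)$.

Most rigorous work concerns correlation functions of bounded order. Sarnak \cite{Sa} found the pair correlation of almost all binary quadratic forms. Under Diophantine conditions, the pair correlation was determined in dimension two by Eskin, Margulis and Mozes \cite{EMM}, and for three-dimensional boxes by Kim, Marklof and Welsh \cite{KMW}. Aistleitner, Blomer and Radziwi\l\l{} \cite{ABR} obtained the triple correlation of binary forms on average. For the $\ell$-correlation of almost all forms there are theorems of VanderKam \cite{Va} in the quadratic case and of Blomer and Li \cite{BL} in the diagonal case. In both, the number of variables grows with $\ell$, so they do not determine the gap distribution in any fixed dimension.

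\medskip

Here we prove the complete law \eqref{poisson}, along a subsequence, with a fixed number of variables.

\begin{theorem}\label{thm1}
Let $d\geq 2$ and $k\geq 4d-2$. There is a dense $G_\delta$-set $\mathcal G\subseteq\R_{>0}^k$ such that for each $\bm\alpha\in\mathcal G$ the form $q_{\bm\alpha}$ is Poissonian along some sequence $X_n\to\infty$. Along the same sequence,
\begin{equation}\label{gaps}
\frac1{X_n}\#\{j:\Lambda_j\leq X_n,\ \Lambda_{j+1}-\Lambda_j>s\}\longrightarrow e^{-s}\qquad\text{for all } s>0.
\end{equation}
\end{theorem}

In a statement about Baire category the subsequence cannot be avoided. If $\bm\alpha$ is rational, there are only $O(X^{d/k})$ distinct $\Lambda_j\leq X$. It follows that a generic $\bm\alpha$ has a second subsequence along which most unit intervals are empty; compare \cite{Sa}.

A dense $G_\delta$-set may have Hausdorff dimension zero. Ours has a codimension that is bounded independently of $k$.

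\begin{theorem}\label{thm2}
The set $\mathcal G$ in Theorem \ref{thm1} can be chosen so that its intersection with every non-empty open subset of $\R_{>0}^k$ has Hausdorff dimension at least $k-2d+2$.
\end{theorem}

Thus for every $k\geq 6$, the $k$-dimensional boxes whose spectrum is Poissonian along a subsequence form a residual set of codimension at most $2$.

These results fall short of the conjecture for Lebesgue almost all $\bm\alpha$: the forms that we construct are very well approximable, and we only control a subsequence. We also make no claim about the correlation functions of high order, which are sensitive to rare large clusters.

The closest precedent is the theorem of Rudnick, Sarnak and Zaharescu \cite{RSZ} that $\alpha n^2$ modulo $1$ is Poissonian along a subsequence for topologically generic $\alpha$. It builds on work of Kurlberg and Rudnick \cite{KR} and rests on the Riemann hypothesis for curves over finite fields. Our argument is of a different kind.

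\medskip

We take two random integral forms $q_{\bm a},q_{\bm b}$. Their height is chosen so that $\bm x\mapsto(q_{\bm a}(\bm x),q_{\bm b}(\bm x))$ is almost injective on $\{1,\dots,M\}^k$, while its image $\mathcal S$ still has a small \emph{positive} density in a square of $\Z^2$. For the form $q_{\bm a}+\beta q_{\bm b}$, an interval of the length of the mean spacing then corresponds to a bounded set of points of $\Z^2$. Thus \eqref{poisson} becomes a question about patterns in a dense set. On average over a suitable family of fractions $\beta$, these patterns are controlled by Gowers norms. The order of the norms depends on the accuracy required, but this costs no variables, because $d$-th powers equidistribute on nilmanifolds of every step.

The two deep inputs are the inverse theorem of Green, Tao and Ziegler \cite{GTZ} and the equidistribution theory of Green and Tao \cite{GT1}. Several other ideas are borrowed. Matthiesen \cite{Ma} applied these tools to representation functions of quadratic forms. Polynomial substitutions in nilsequences were studied by Frantzikinakis \cite{Fr}. Lemma \ref{lem5} is a weak form of the regularity lemma in \cite{GT2}. The average over integral coefficients follows the pattern of \cite{BD,BLS}. Higher order Fourier analysis is also behind the classification of affinely invariant random subsets of $\Z^n$ by Fr\k{a}czyk and Machado \cite{FM}.

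\section{The arithmetic of integral pencils}\label{sec2}

From now on $k\geq 4d-2$, so that also $k\geq 3d$ and $k\geq 2d+2$. We write $\E$ for an average, $e(x)=e^{2\pi ix}$, and $\bm x^d=(x_1^d,\dots,x_k^d)$.

Fix a closed cube $\mathcal D\subseteq[2,\infty)^k$ of side $D$, and let $\mathcal D'$ be the concentric cube of side $D/2$. Fix also a closed cube $\mathcal B\subseteq[-D/20,D/20]^k$ on which the first coordinate is negative and the second is positive. Implied constants may depend on $k,d,\mathcal D,\mathcal B$. Let $K$ be a large constant, let $M$ be a large integer, and put
$$A=KM^{k/2-d},\qquad L=AM^d=KM^{k/2},\qquad Y=A^{2/(k-2)}.$$
The symbol $o(\cdot)$ refers to $M\to\infty$ with all other parameters fixed. Note that $A\geq M$ and $Y=o(M)$.

A \emph{pencil} is a pair of integer vectors $\bm a\in A\mathcal D'$, $\bm b\in A\mathcal B$. It satisfies
\begin{equation}\label{minor}
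a_1b_2-a_2b_1\gg A^2 .
\end{equation}
We define $\pi:\Z^k\to\Z^2$ by $\pi(\bm y)=(\bm a\cdot\bm y,\bm b\cdot\bm y)$ and put $\bm q(\bm x)=\pi(\bm x^d)$. Unless stated otherwise, $\bm x$ runs through $\{1,\dots,M\}^k$. Let
$$r(\bm n)=\#\{\bm x:\bm q(\bm x)=\bm n\},\qquad \mathcal S=\{\bm n\in\Z^2: r(\bm n)\geq 1\}.$$
For $\bm\theta\in(\mathbb Q/\Z)^2$ of order $g$ let $S(\bm\theta)=\E_{\bm x\bmod g}\,e(\bm\theta\cdot\bm q(\bm x))$.

For $g\geq 1$, let $\omega(g)$ be the number of prime divisors of $g$, and let $g^*$ be the least positive integer with $g\mid (g^*)^d$.

\begin{lemma}\label{lem1}
For each $x'\in\Z$, the solutions of $x^d\equiv x'^d \pmod g$ lie in at most $d^{\omega(g)}$ classes modulo $g^*$. Moreover,
\begin{equation}\label{series}
\sum_{g\geq 1}g^{2+1/(2d)}\,d^{k\omega(g)}(g^*)^{-k}<\infty .
\end{equation}
\end{lemma}

\textbf{Proof.} Let $p^f\,\|\,g$. Over $\overline{\mathbb Q}_p$, one of the $d$ factors $x-\zeta x'$ with $\zeta^d=1$ has valuation at least $f/d$. Two solutions belonging to the same $\zeta$ are congruent modulo $p^{\lceil f/d\rceil}$. This proves the first claim. The Euler factor of \eqref{series} at $p$ is
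$$1+O\Big(\sum_{j\geq1}p^{j(2d+1/2-k)}\Big)=1+O(p^{-3/2}).\eqno\square$$

\begin{lemma}\label{lem2}
There are constants $c_0,C_0>0$ such that, for all large $K$ and all $M\geq M_0(K)$, at least half of the pencils have the following properties.

{\rm a)} Every non-zero $\bm y\in\ker\pi$ satisfies $|\bm y|\geq c_0Y$.

{\rm b)} We have $\sum_{\bm n}r(\bm n)(r(\bm n)-1)\leq C_0K^{-2}M^k$.

{\rm c)} We have $\sum_{g\leq M^{1/2}}g^{1/(2d)}\sum_{\operatorname{ord}\bm\theta=g}|S(\bm\theta)|^2\leq C_0$.
\end{lemma}

\textbf{Proof.} Choose a pencil uniformly at random, and let $C_1\geq1$ be such that always $|\bm a|,|\bm b|\leq C_1A$. For primitive $\bm y\in\Z^k$, the lattice $\bm y^\perp$ of integer vectors orthogonal to $\bm y$ has determinant $|\bm y|$. Call $\bm y$ \emph{tame} if $\bm y^\perp$ contains $k-1$ independent vectors of length at most $C_1A$. In that case it contains $O(A^{k-1}/|\bm y|)$ vectors of length at most $C_1A$, so that
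\begin{equation}\label{tame}
\mathbb P(\pi(\bm y)=\bm 0)\ll (A|\bm y|)^{-2}.
\end{equation}

a) The vectors $y_i\bm e_j-y_j\bm e_i$ show that $\bm y$ is tame if $|\bm y|\leq A$. Since $Y\leq A$, property a) fails with probability
$$\ll\sum_{0<|\bm y|<c_0Y}(A|\bm y|)^{-2}\ll c_0^{k-2}.$$
This is at most $1/6$ for a suitable $c_0<1$.

b) Suppose that a) holds and that $\bm y\in\ker\pi$ is primitive but not tame. The vectors in $\bm y^\perp$ of length at most $C_1A$ span a subspace $W\subseteq\R^k$ of codimension $j\geq 2$, and $\bm a,\bm b\in W$. Minkowski's second theorem for $\bm y^\perp$ gives $\det(W\cap\Z^k)\ll|\bm y|A^{1-j}$. The lattice $W^\perp\cap\Z^k$ has the same determinant. It has rank $j$ and lies in $\ker\pi$, so this determinant is $\gg Y^j$ by a). Hence
$$|\bm y|\gg AY^2=A^{(k+2)/(k-2)}\geq KM^d,$$
where the last step uses $k\geq 4d-2$. For large $K$, all primitive $\bm y\in\ker\pi$ with $|\bm y|\leq kM^d$ are therefore tame.

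The sum in b) counts the pairs $\bm x\neq\bm x'$ for which $\bm y=\bm x^d-\bm x'^d$ lies in $\ker\pi$. Sort all pairs $\bm x\neq\bm x'$ according to $g=\gcd(\bm y)$ and the power of two $Z\ll M^d$ with $Z/2<|\bm y|\leq Z$. If a) holds, only $g\ll Z/Y$ can contribute. Since $|x_i-x_i'|^d\leq|y_i|$, Lemma \ref{lem1} shows that there are at most
$$M^kd^{k\omega(g)}(1+2Z^{1/d}/g^*)^k$$
pairs with given $g$ and $Z$. We apply \eqref{tame} to $\bm y/g$. By \eqref{series}, the expectation of the sum in b), restricted to the event a), is
\begin{align*}
&\ll\frac{M^k}{A^2}\sum_Z\sum_{g\ll Z/Y}\frac{g^2}{Z^2}\,d^{k\omega(g)}\Big(1+\frac{Z^{k/d}}{(g^*)^k}\Big)\\
&\ll\frac{M^k}{A^2}\Big(\frac{M^{d+o(1)}}{Y^3}+M^{k-2d}\Big)\ll\frac{M^k}{K^2}.
\end{align*}
In the last step we used $k\geq 3d$ and $Y\geq M^{2/(k-2)}$.

c) For $g\leq M^{1/2}$, each class of $(\bm a,\bm b)$ modulo $g$ has probability $O(g^{-2k})$. If $\bm\theta$ has order $g$, then orthogonality and Lemma \ref{lem1} give
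$$\E|S(\bm\theta)|^2\ll\big(g^{-2}\#\{x,x'\bmod g: x^d\equiv x'^d\}\big)^k\leq d^{k\omega(g)}(g^*)^{-k}.$$
By \eqref{series}, the sum in c) has bounded expectation. Markov's inequality completes the proof. \qed

\medskip

We call a pencil with these three properties \emph{admissible}. For such a pencil, b) implies
\begin{equation}\label{inj}
\sum_{\bm n}|r(\bm n)-\bm 1_{\mathcal S}(\bm n)|\ll K^{-2}M^k.
\end{equation}

\begin{lemma}\label{lem3}
Let $K$ be large and let the pencil be admissible. Then $\ker\pi$ has determinant $\asymp A^2$ and contains $k-2$ independent vectors of length $O(Y)$. The lattice $\pi(\Z^k)$ has index $O(K^2)$ in $\Z^2$, and each $\bm n\in\pi(\Z^k)$ has a preimage of length $O(|\bm n|/A+Y)$.
\end{lemma}

\textbf{Proof.} The determinant of $\ker\pi$ is at most $|\bm a||\bm b|\ll A^2=Y^{k-2}$. So the first statement follows from Lemma \ref{lem2}a and Minkowski's second theorem.

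The lattice $\pi(\Z^k)$ contains two independent vectors of length $O(A)$. By \eqref{inj} it contains $\gg M^k=L^2/K^2$ points of length $O(L)$. This bounds the index. Finally, by \eqref{minor} the point $\bm n$ has a real preimage of length $O(|\bm n|/A)$. An integral preimage can be moved to within $O(Y)$ of it by subtracting an element of $\ker\pi$. \qed

\section{Reduction of the problem}\label{sec3}

For a measurable $\phi:\R\to[0,1]$ of compact support, put
$$\mathcal L(\bm\alpha,X;\phi)=\frac1X\int_0^X\prod_j\big(1-\phi(\Lambda_j-\tau)\big)\,d\tau .$$
For the Poisson process the corresponding quantity is $e^{-\int\phi}$. We call $\phi$ a \emph{test function} if it is also Lipschitz. We shall often use
\begin{equation}\label{prod}
\Big|\prod_i z_i-\prod_i z_i'\Big|\leq\sum_i|z_i-z_i'|\qquad(z_i,z_i'\in[0,1]).
\end{equation}

Next we select a family of forms in each pencil. Let $m\geq 2$ be an integer and put $R=L/K=M^{k/2}$. Let $\mathcal H$ be the set of primitive $\bm h\in\Z^2$ with
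$$R/m<h_2\leq 2R/m,\qquad 0\leq-h_1\leq h_2 .$$
For $\bm h\in\mathcal H$, let $\bm h'\in\Z^2$ be given by $h_1h_2'-h_2h_1'=1$ and $0\leq h_2'<h_2$. For integers $m\leq i<2m$ put
\begin{equation}\label{beta}
\bm w=\bm h'+i\bm h,\qquad \beta=-\frac{w_1}{w_2}=-\frac{h_1}{h_2}+\frac1{h_2w_2}\in[0,2].
\end{equation}
Then $\bm h,\bm w$ is a basis of $\Z^2$, and $R<w_2\leq 4R$. The fraction $\beta$ determines $\bm w$, and hence also $\bm h$ and $i$, because $0<h_2<w_2$. The set $\mathcal F$ of these fractions therefore satisfies
\begin{equation}\label{spacing}
\#\mathcal F\asymp M^k/m,\qquad |\beta-\beta'|\geq \tfrac1{16}M^{-k}\quad\text{for distinct }\beta,\beta'\in\mathcal F.
\end{equation}
Given a pencil and $\beta\in\mathcal F$, we put
\begin{equation}\label{alpha}
\bm\alpha=(\bm a+\beta\bm b)/A,\qquad X=c(\bm\alpha)M^k .
\end{equation}
The vector $\bm\alpha$ lies in $\mathcal D$, at distance at least $D/10$ from the boundary.

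\begin{prop}\label{prop1}
Let $\Phi$ be a finite set of test functions and let $\varepsilon>0$. There exist $K$ and $m$, with $K$ as large as we please, such that
$$\E_{\beta\in\mathcal F}\big|\mathcal L(\bm\alpha,X;\phi)-e^{-\int\phi}\big|\leq\varepsilon$$
for all sufficiently large $M$, all admissible pencils and all $\phi\in\Phi$.
\end{prop}

The proof occupies Sections \ref{sec4} and \ref{sec5}. We first deduce Theorem \ref{thm1}.

\medskip

\textbf{Proof of Theorem \ref{thm1}.} Let $\phi_1,\phi_2,\dots$ be the piecewise linear test functions whose graphs have rational vertices. Let $\mathcal U_n$ be the set of $\bm\alpha\in\R_{>0}^k$ for which there is an $X>n$ with
$$\big|\mathcal L(\bm\alpha,X;\phi_j)-e^{-\int\phi_j}\big|<1/n\qquad(1\leq j\leq n).$$
This set is open and invariant under scaling. By Lemma \ref{lem2} and Proposition \ref{prop1} it meets every cube $\mathcal D\subseteq[2,\infty)^k$, so it is dense. We put $\mathcal G=\bigcap_n\mathcal U_n$.

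For $\bm\alpha\in\mathcal G$ there are $X_n\to\infty$ such that $\mathcal L(\bm\alpha,X_n;\phi)\to e^{-\int\phi}$ whenever $\phi$ is one of the $\phi_j$. By \eqref{prod} and $\Lambda_j\sim j$, we have
$$\limsup_{X\to\infty}|\mathcal L(\bm\alpha,X;\phi)-\mathcal L(\bm\alpha,X;\phi')|\leq\int|\phi-\phi'|.$$
Hence the convergence extends to $\phi=\sum_i(1-z_i)\bm 1_{I_i}$ with $z_i\in[0,1]$. This is the convergence of the generating functions in \eqref{poisson}, and it implies \eqref{poisson}.

The case of one empty interval of length $s$ gives
$$\frac1{X_n}\sum_{\Lambda_j\leq X_n}\max(\Lambda_{j+1}-\Lambda_j-s,0)\longrightarrow e^{-s}.$$
The functions on the left are convex in $s$, so their right derivatives converge as well. This is \eqref{gaps}. \qed

\section{The structure of the value set}\label{sec4}

Fix $K$, an infinite set of integers $M$, and an admissible pencil for each of them. All limits are taken along a fixed non-principal ultrafilter on this set. Thus bounded sequences converge, and bounded sequences of integers may be treated as constant.

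Let $\Omega=\Z^2\cap[-C_2L,C_2L]^2$, where the constant $C_2$ is so large that $\Omega$ contains all integer points within $2L$ of $\mathcal S\cup\{\bm 0\}$. Functions on $\Omega$ are extended by zero.

For $s\geq 2$, the Gowers norm of a real function $f$ on $\Z/N\Z$ is defined by
$$\|f\|_{U^s}^{2^s}=\E_{n,h_1,\dots,h_s}\prod_{\bm\sigma\in\{0,1\}^s}f(n+\sigma_1h_1+\dots+\sigma_sh_s).$$
Put $L'=\lceil 20C_2L\rceil$ and choose a prime $N$ between $2^sL'^2$ and $2^{s+1}L'^2$. The homomorphism
$$\iota(\bm n)=n_1+L'n_2\bmod N$$
is injective on $[-3C_2L,3C_2L]^2$. For a function $u$ on $\Omega$, we write $\|u\|_{U^s}$ for the norm of its push-forward under $\iota$.

\subsection{Nilsequences}
In a nilmanifold $G/\Gamma$, the group $G$ is connected and simply connected and carries a rational filtration. Polynomial maps are adapted to this filtration, as in \cite{GT1}. A \emph{horizontal character} is a continuous homomorphism $\chi:G\to\R$ with $\chi(\Gamma)\subseteq\Z$.

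Let $\mathcal N$ be the set of all families of functions
$$\psi_M(\bm n)=F_M(p_M(\bm n)\Gamma)\qquad(\bm n\in\Omega),$$
where $G/\Gamma$ is independent of $M$, the maps $p_M:\Z^2\to G$ are polynomial, and the functions $F_M:G/\Gamma\to\R$ are uniformly bounded and uniformly Lipschitz. By taking products of nilmanifolds, we see that a Lipschitz function of finitely many members of $\mathcal N$ belongs to $\mathcal N$. We usually drop the index $M$.

A family of orbits $p(\bm n)\Gamma$ on cubes in $\Z^l$ of side $T\to\infty$ is \emph{totally equidistributed} if, for each fixed $g$, the triple $(p(\bm n)\Gamma,\ \bm n/T,\ \bm n\bmod g)$ equidistributes for the product of the Haar, Lebesgue and counting measures. Our cubes lie within $O(T)$ of the origin.

We quote three results. Part a) is the main theorem of \cite{GTZ}, composed with $\iota$. Parts b) and c) are the limit forms of \cite[Theorems 8.6 and 10.2]{GT1} for boxes with equal sides; see \cite[Appendix D]{GTZ}.

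\begin{prop}\label{prop2}
{\rm a)} For $s\geq 2$ and $\delta>0$ there is a $c>0$ with the following property. If $U:\Omega\to[-1,1]$ and $\lim\|U\|_{U^s}>\delta$, then
$$\lim L^{-2}\Big|\sum_{\bm n}U(\bm n)\psi(\bm n)\Big|\geq c$$
for some $\psi\in\mathcal N$ with $|\psi|\leq 1$.

{\rm b)} Suppose that a family of polynomial orbits $p(\bm n)\Gamma$ in a fixed nilmanifold is not totally equidistributed. Then there is a fixed horizontal character $\chi\neq0$ such that, for each $\bm i\neq\bm 0$, the coefficient of $\bm n^{\bm i}$ in $\chi(p(\bm n))$ lies in $\Z+O(T^{-i_1-\dots-i_l})$.

{\rm c)} Every family of polynomial maps $p$ into a fixed $G$ factors as $p=\mathfrak e\,p'\gamma$, where
\begin{itemize}
\item $\mathfrak e(\bm n)$ is uniformly bounded, and uniformly Lipschitz as a function of $\bm n/T$;
\item $p'$ is a polynomial map into a fixed connected rational subgroup $G'$, and its orbit is totally equidistributed in $G'/(G'\cap\Gamma)$;
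\item $\gamma(\bm n)\Gamma$ is periodic modulo a fixed integer, and its values are fixed rational points of $G/\Gamma$.
\end{itemize}
The constants in {\rm b)} and {\rm c)} may depend on the family.
\end{prop}

Let $0<\eta<1$ and put $Q=\lceil1/\eta\rceil!$. The next lemma says that nilsequences hardly distinguish $r$ from certain of its translates.

\begin{lemma}\label{lem4}
Let $\psi\in\mathcal N$ satisfy $|\psi|\leq 1$. Let $\bm z=\bm z_M\in Q\Z^2$ satisfy $|\bm z|\leq\eta L$. Then
$$\lim\big|\E_{\bm x}\psi(\bm q(\bm x)+\bm z)-\E_{\bm x}\psi(\bm q(\bm x))\big|\ll\eta^{1/(4d)} .$$
The implied constant is independent of $\psi$ and $K$.
\end{lemma}

\textbf{Proof.} By truncation and the Arzel\`a--Ascoli theorem, we may assume that $F_M=F$ is fixed and $|F|\leq 1$. Factor $p=\mathfrak e\,p'\gamma$ on $\Omega$ as in Proposition \ref{prop2}c. Then $\mathfrak e(\bm n)$ is uniformly within $o(1)$ of $\mathfrak e_\infty(\bm n/L)$ for a continuous function $\mathfrak e_\infty$. Also $\gamma(\bm n)\Gamma=\gamma_{\bm j}\Gamma$ for $\bm n\equiv\bm j\pmod g$, with a fixed $g$ and fixed rational elements $\gamma_{\bm j}$. The group
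$$\Gamma'=G'\cap\Gamma\cap\bigcap_{\bm j}\gamma_{\bm j}\Gamma\gamma_{\bm j}^{-1}$$
has finite index in $G'\cap\Gamma$.

We claim that $\bm x\mapsto p'(\bm q(\bm x)+\bm z)\Gamma'$ is totally equidistributed in $G'/\Gamma'$. This orbit is polynomial once the filtration is stretched by the factor $d$. If the claim fails, Proposition \ref{prop2}b provides a character $\chi\neq0$. After multiplying it by a fixed integer, we may assume $\chi(G'\cap\Gamma)\subseteq\Z$. Put $P=\chi\circ p'$.

The coefficient of $\bm y^{\bm i}$ in $P(\pi(\bm y)+\bm z)$ equals the coefficient of $\bm x^{d\bm i}$ in $P(\bm q(\bm x)+\bm z)$. For $\bm i\neq\bm 0$ it therefore lies in $\Z+O(M^{-d(i_1+\dots+i_k)})$. Hence there is a fixed $c>0$ such that
$$\big|e\big(P(\pi(\bm y)+\bm z)\big)-e\big(P(\bm z)\big)\big|\leq\tfrac12\qquad(\bm y\in\Z^k,\ |\bm y|\leq cM^d).$$
Now use Lemma \ref{lem3} and $Y=o(M^d)$. They show that the points $\pi(\bm y)$ occurring here include all $\bm n\in g'\Z^2$ with $|\bm n|\leq c'L$, for a fixed integer $g'$ and a fixed $0<c'<1$. So $e(P(\bm n+\bm z))$ has mean at least $1/2$ in absolute value over these $\bm n$. This contradicts the total equidistribution of $p'$ on $\Omega$, and the claim follows.

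Put
$$\Psi(\bm v,\bm j)=\int_{G'/\Gamma'}F\big(\mathfrak e_\infty(\bm v)\,y\,\gamma_{\bm j}\Gamma\big)\,dy,$$
so that $|\Psi|\leq 1$. Let $\pi_\infty=\lim\pi/A$ and $\bm z_\infty=\lim\bm z/L$. The claim gives
\begin{equation}\label{limit}
\lim\E_{\bm x}\psi(\bm q(\bm x)+\bm z)=\E_{\bm x\bmod g}\int_{[0,1]^k}\Psi\big(\pi_\infty(\bm\xi^d)+\bm z_\infty,\ \bm q(\bm x)+\bm z\big)\,d\bm\xi .
\end{equation}
The same formula, with the same $\Psi$, holds for $\bm z=\bm 0$. It remains to compare the laws of the two arguments of $\Psi$ in total variation.

By \eqref{minor} we can write $\bm z_\infty=\pi_\infty(y_1,y_2,0,\dots,0)$ with $y_1,y_2\ll\eta$. The laws of $\xi^d$ and $\xi^d+y$ differ by $O(|y|^{1/d})$. So the first argument contributes $O(\eta^{1/d})$.

By the Cauchy--Schwarz inequality and Parseval's identity, the second argument contributes at most
$$\Big(\sum_{g\bm\theta=\bm 0}|S(\bm\theta)|^2\,|1-e(\bm\theta\cdot\bm z)|^2\Big)^{1/2}.$$
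Since $\bm z\in Q\Z^2$, only those $\bm\theta$ of order greater than $1/\eta$ matter. By Lemma \ref{lem2}c, the expression is $O(\eta^{1/(4d)})$. \qed

\subsection{A smooth model}
Fix a smooth function $W:\R^2\to[0,\infty)$ of integral $1$, supported in the unit disc. Define
\begin{equation}\label{model}
W_\eta(\bm z)=\Big(\frac Q{\eta L}\Big)^2W\Big(\frac{\bm z}{\eta L}\Big)\bm 1_{Q\Z^2}(\bm z),\qquad \tilde r(\bm n)=\sum_{\bm x}W_\eta(\bm n-\bm q(\bm x)).
\end{equation}
The weight $W_\eta$ has total mass $1+o(1)$. The function $\tilde r$ is supported in $\Omega$, and trivially
\begin{equation}\label{sup}
0\leq\tilde r\ll_\eta M^k/L^2=K^{-2}.
\end{equation}
On each class modulo $Q$ it is a uniformly Lipschitz function of $\bm n/L$. Using the orbit $(\bm n/(4C_2L),\bm n/Q)$ in $\R^4/\Z^4$, we see that $\tilde r\in\mathcal N$.

\begin{lemma}\label{lem5}
For all $s\geq 2$ and $\delta>0$ there is a family $u:\Omega\to[0,1]$ with
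$$\lim\|\bm 1_{\mathcal S}-u\|_{U^s}\leq\delta,\qquad \lim M^{-k}\sum_{\bm n}|u(\bm n)-\tilde r(\bm n)|\ll\eta^{1/(4d)}+K^{-2}.$$
The implied constant is independent of $s,\delta,\eta,K$.
\end{lemma}

\textbf{Proof.} Write $\langle f,f'\rangle=\lim L^{-2}\sum_\Omega ff'$, and let $\delta_1>0$ be small. Choose $u\in\mathcal N$ such that $\langle U,U\rangle$, where $U=\bm 1_{\mathcal S}-u$, is within $\delta_1^2$ of its infimum. Truncation does not increase this quantity, so we may assume $0\leq u\leq 1$. Comparing $u$ with $u\pm\delta_1\psi$, we find
\begin{equation}\label{orth}
\langle U,\psi\rangle\ll\delta_1\qquad(\psi\in\mathcal N,\ |\psi|\leq 1).
\end{equation}
For small $\delta_1$, the first assertion now follows from Proposition \ref{prop2}a.

For the second, let $\psi\in\mathcal N$ be the truncation of $(u-\tilde r)/\delta_1$ to $[-1,1]$. On $\Omega$ we have
$$|u-\tilde r|\leq\delta_1+(u-\tilde r)\psi=\delta_1-U\psi+(\bm 1_{\mathcal S}-r)\psi+(r-\tilde r)\psi .$$
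Sum over $\Omega$ and divide by $M^k$. The first two terms contribute $O(K^2\delta_1)$ by \eqref{orth}, and the third contributes $O(K^{-2})$ by \eqref{inj}. Up to $o(1)$, the last is an average over $\bm z$ of the differences in Lemma \ref{lem4}. We apply that lemma with the worst $\bm z$ for each $M$, and take $\delta_1\leq K^{-4}$. \qed

\section{Proof of Proposition \ref{prop1}}\label{sec5}

Let $0<\varepsilon<1/2$ and $\phi\in\Phi$. Implied constants may now also depend on $\Phi$. It suffices to prove the proposition with $O(\varepsilon)$ in place of $\varepsilon$.

\subsection{Discretization}
With the notation \eqref{beta} and \eqref{alpha}, put
$$\lambda(\bm n)=w_2n_1-w_1n_2=w_2(n_1+\beta n_2),\qquad V=w_2L\asymp KM^k .$$
Then
$$\lambda(\bm h)=1,\qquad\lambda(\bm w)=0,\qquad\lambda(\bm q(\bm x))=Vq_{\bm\alpha}(\bm x/M).$$
The normalized value at $\bm x$ is $\Lambda(\lambda(\bm q(\bm x)))$, where $\Lambda(t)=X(t/V)^{k/d}$. The derivative
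$$\rho(t)=\frac kd\,\frac XV\Big(\frac tV\Big)^{k/d-1}$$
is increasing, and $\rho(t)\asymp_\varepsilon1/K$ for $\varepsilon V\leq t\leq V$. For $f:\Omega\to[0,1]$ define
$$\mathcal P(f)=\frac1X\sum_{\varepsilon V\leq t\leq V}\rho(t)\prod_{\bm n\in\Omega}\Big(1-f(\bm n)\,\phi\big(\rho(t)(\lambda(\bm n)-t)\big)\Big),$$
where $t$ runs through integers. Each $\bm n$ affects only $O_\varepsilon(K)$ values of $t$. Hence \eqref{prod} gives
\begin{equation}\label{lip}
\mathcal P(f)-\mathcal P(f')\ll_\varepsilon M^{-k}\sum_{\bm n}|f(\bm n)-f'(\bm n)| .
\end{equation}

We claim that
\begin{equation}\label{disc}
\mathcal L(\bm\alpha,X;\phi)=\mathcal P(\bm 1_{\mathcal S})+O(\varepsilon)+O_\varepsilon(1/K).
\end{equation}
The range $\tau\leq\Lambda(\varepsilon V)$ contributes $O(\varepsilon)$ to the left side. In the remaining range write $\tau=\Lambda(t+\vartheta)$, with $t\in\Z$ and $0\leq\vartheta<1$. Only those $\bm x\in\Z^k_{>0}$ with $j=\lambda(\bm q(\bm x))-t\ll_\varepsilon K$ play a role. They satisfy $q_{\bm\alpha}(\bm x)\leq 2M^d$, so they lie in $\{1,\dots,M\}^k$. For such $j$,
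$$\Lambda(t+j)-\Lambda(t+\vartheta)=\rho(t)j+O(1/K).$$
On average over $t$ there are $O_\varepsilon(1)$ such $\bm x$. By \eqref{prod} and the Lipschitz property of $\phi$, we may therefore replace the arguments of $\phi$ by $\rho(t)j$ at a cost of $O_\varepsilon(1/K)$. Removing multiplicities costs $O_\varepsilon(K^{-2})$ by \eqref{inj}. This proves \eqref{disc}.

\subsection{The smooth part}

\begin{lemma}\label{lem6}
Let $\eta<\varepsilon/6$, and let $K$ be large in terms of $\eta$. Uniformly in the pencil and in $\beta\in\mathcal F$, we have
$$\mathcal P(\tilde r)=e^{-\int\phi}+O(\varepsilon+\eta/\varepsilon)+O_{\varepsilon,\eta}(1/K)+o(1).$$
The implied constants are independent of $m$.
\end{lemma}

\textbf{Proof.} By \eqref{sup} we have $0\leq\tilde r\leq 1$. Fix $t\in[\varepsilon V,V]$ and consider
\begin{align*}
\Sigma&=\sum_{\bm n}\tilde r(\bm n)\phi\big(\rho(t)(\lambda(\bm n)-t)\big)\\
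&=\sum_{\bm x}\sum_{\bm z}W_\eta(\bm z)\phi\big(\rho(t)(\lambda(\bm z)+Vq_{\bm\alpha}(\bm x/M)-t)\big).
\end{align*}
Write $\bm z=Q(j_1\bm h+j_2\bm w)$. We have $\lambda(\bm z)=Qj_1$ and $|\bm h|\ll|\bm w|\asymp L/K$. As a function of real $(j_1,j_2)$, the summand is thus supported in a square of side $O_{\varepsilon,\eta}(K)$, and its Lipschitz constant is $O_{\varepsilon,\eta}(L^{-2}K^{-1})$. Replacing the sum over $\bm z$ by an integral changes $\Sigma$ by $O_{\varepsilon,\eta}(M^kKL^{-2})=O_{\varepsilon,\eta}(1/K)$.

Let $\kappa$ be the density of $\eta(\zeta_1+\beta\zeta_2)$ when $\bm\zeta$ has density $W$. It is supported in $[-3\eta,3\eta]$ and has Lipschitz constant $O_\eta(1)$. Since $\rho(t)V\asymp_\varepsilon M^k$, the integral equals
\begin{multline*}
\int\kappa(y)\,\phi\Big(\rho(t)V\Big(y+q_{\bm\alpha}\Big(\frac{\bm x}M\Big)-\frac tV\Big)\Big)dy\\
=\frac{\int\phi}{\rho(t)V}\,\kappa\Big(\frac tV-q_{\bm\alpha}\Big(\frac{\bm x}M\Big)\Big)+o(M^{-k}).
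\end{multline*}
For $0\leq y\leq 2$, the set $\{\bm\xi\in[0,1]^k:q_{\bm\alpha}(\bm\xi)\leq y\}$ has volume $c(\bm\alpha)y^{k/d}$. Therefore
\begin{align*}
\sum_{\bm x}\kappa\Big(\frac tV-q_{\bm\alpha}\Big(\frac{\bm x}M\Big)\Big)&=X\int_0^2\kappa\Big(\frac tV-y\Big)\frac kd\,y^{k/d-1}dy+o(M^k)\\
&=\rho(t)V\big(1+O(\eta/\varepsilon)+o(1)\big).
\end{align*}
Hence $\Sigma=\int\phi+O(\eta/\varepsilon)+O_{\varepsilon,\eta}(1/K)+o(1)$. By \eqref{sup}, the product in $\mathcal P(\tilde r)$ is $e^{-\Sigma}+O_{\varepsilon,\eta}(K^{-2})$. Since $X^{-1}\sum_t\rho(t)=1+O(\varepsilon)$, the lemma follows. \qed

\subsection{The uniform part}
We now use the shape of the family $\mathcal F$. The vectors $\bm h$ and $\bm w$ cannot be varied independently, as their determinant is $1$. However, the average over $i$ allows us to eliminate $\bm h'$, and after that $\bm h$ is a free variable.

\begin{lemma}\label{lem7}
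Let $B\geq 1$ and $K$ be fixed. There is an $s\geq 2$ such that, for every $\varepsilon_1>0$, one can find $m$ and $\delta>0$ with the following property.

Let $J\subseteq\Z^2\cap[-B,B]^2$ contain $\bm 0$. Let $f_{\bm j}:\Omega\to[-1,1]$, $\bm j\in J$, be functions with $\|f_{\bm 0}\|_{U^s}\leq 2\delta$. Let $\psi_\beta:\Z\to[-1,1]$, $\beta\in\mathcal F$, be functions of total variation at most $1$. Then, for large $M$,
\begin{equation}\label{pattern}
\E_{\beta\in\mathcal F}\Big|\frac1{L^2}\sum_{\bm n}\psi_\beta(\lambda(\bm n))\prod_{\bm j\in J}f_{\bm j}(\bm n+j_1\bm h+j_2\bm w)\Big|\leq\varepsilon_1 .
\end{equation}
\end{lemma}

\textbf{Proof.} In this proof implied constants may depend on $B$ and $K$. We remove the absolute value by absorbing a sign into $\psi_\beta$. Let $l_0=0,l_1,\dots,l_\nu$ be the distinct second coordinates of the elements of $J$. Fix $\bm h\in\mathcal H$ and put
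$$F_v(\bm n)=\prod_{\bm j\in J,\ j_2=l_v}f_{\bm j}(\bm n+j_1\bm h+l_v\bm h')\qquad(0\leq v\leq\nu).$$
These functions do not depend on $i$, and $F_0$ does not involve $\bm h'$. Write $\psi(i,\bm n)$ for $\psi_\beta(\lambda(\bm n))$, with the value $0$ if $i\geq 2m$. The left side of \eqref{pattern} is the average over $\bm h\in\mathcal H$ of
$$T(\bm h)=\E_{m\leq i<2m}\frac1{L^2}\sum_{\bm n}\psi(i,\bm n)\prod_{v=0}^\nu F_v(\bm n+l_vi\bm h).$$

Let $I$ be a large integer and let $\bm i=(i_0,\dots,i_\nu)\in\{1,\dots,I\}^{\nu+1}$. We make three substitutions.

First we replace $\bm n$ by $\bm n+i_0\bm h$ in the product, but not in $\psi$. Since $\lambda(\bm h)=1$ and each fibre of $\lambda$ meets $\Omega$ in $O(K)$ points, the bound on the variation shows that the error is $O(I/L^2)$. Next we replace $i$ by $i+i_1+\dots+i_\nu$, with an error $O(I/m)$. Finally we replace $\bm n$ by $\bm n-(l_1i_1+\dots+l_\nu i_\nu)\bm h$ throughout.

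Now the factor $\psi$ does not depend on $i_0$, and for $v\geq 1$ the factor $F_v$ does not depend on $i_v$. The remaining factor is $F_0(\bm n+\mu(\bm i)\bm h)$, where
$$\mu(\bm i)=i_0-l_1i_1-\dots-l_\nu i_\nu .$$
We take $m$ so large in terms of $I$ that $|(\mu(\bm i)+j_1)\bm h|\leq L$ for all $\bm i$ and all $|j_1|\leq B$. In particular, $\bm n$ ranges over $O(L^2)$ points. Average over $\bm i$, apply the Cauchy--Schwarz inequality once for each of $i_0,\dots,i_\nu$, and then use H\"older's inequality in $\bm n$ and $\bm h$. This gives
\begin{equation}\label{cs}
\begin{split}
\big(\E_{\bm h}T(\bm h)\big)^{2^{\nu+1}}\ll{}&\E_{\bm i^0,\bm i^1}\E_{\bm h\in\mathcal H}\Big|\frac1{L^2}\sum_{\bm n}\prod_{\bm\sigma\in\{0,1\}^{\nu+1}}F_0\big(\bm n+\mu(\bm i^{\bm\sigma})\bm h\big)\Big|\\
&+\frac Im+o(1).
\end{split}
\end{equation}
Here $\bm i^0,\bm i^1$ are independent copies of $\bm i$, and $\bm i^{\bm\sigma}=(i_0^{\sigma_0},\dots,i_\nu^{\sigma_\nu})$.

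For $\bm\sigma\neq\bm\sigma'$, the difference $\mu(\bm i^{\bm\sigma})-\mu(\bm i^{\bm\sigma'})$ is a non-zero linear form in $(\bm i^0,\bm i^1)$. Hence, apart from a proportion $O(1/I)$ of the pairs $(\bm i^0,\bm i^1)$, the product in \eqref{cs} has the shape
$$\prod_{v=1}^{s'}g_v(\bm n+\mu_v\bm h),$$
where the $\mu_v$ are distinct integers, the $g_v$ are among the $f_{\bm j}$, and $g_1=f_{\bm 0}$. The number $s'$ is bounded by some $s=s(B)\geq2$.

Since $|\mu_v\bm h|\leq L$, the sum over $\bm n$ equals the corresponding sum over $\Z/N\Z$ under $\iota$. The set $\iota(\mathcal H)$ has density $\gg m^{-2}$ in $\Z/N\Z$. For large primes $N$ we have the generalized von Neumann inequality
$$\E_{h\bmod N}\Big|\E_{n\bmod N}\prod_{v=1}^{s'}g_v(n+\mu_vh)\Big|\leq\|g_1\|_{U^s},$$
which follows from the same substitutions, now without error terms. Thus the right side of \eqref{cs} is
$$\ll m^2\delta+1/I+I/m+o(1).$$
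We choose first $I$, then $m$, then $\delta$. \qed

\medskip

We apply this to $\mathcal P$. Let $u:\Omega\to[0,1]$ and $U=\bm 1_{\mathcal S}-u$. For a given $t$, the product in $\mathcal P$ only involves points $\bm n\in\Omega$ with $\lambda(\bm n)-t\ll_\varepsilon K$. Two such points differ by $j_1\bm h+j_2\bm w$, where $|j_1|,|j_2|\leq B$ for some $B\ll_\varepsilon K$ that is independent of $m$.

Insert $\bm 1_{\mathcal S}=u+U$ and multiply out. The terms without $U$ add up to $\mathcal P(u)$. In each other term, let $\bm n$ be the first point carrying a factor $U$, in the lexicographic order given by the basis $\bm h,\bm w$, and write $t=\lambda(\bm n)-j_0$. In this way $\mathcal P(\bm 1_{\mathcal S})-\mathcal P(u)$ becomes a sum of $O_{\varepsilon,K}(1)$ expressions
$$\pm\frac1X\sum_{\bm n}\psi_\beta(\lambda(\bm n))\prod_{\bm j\in J}f_{\bm j}(\bm n+j_1\bm h+j_2\bm w),\qquad f_{\bm 0}=U,\quad f_{\bm j}\in\{u,U\},$$
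indexed independently of $\beta$, where
$$\psi_\beta(t+j_0)=\bm 1_{[\varepsilon V,V]}(t)\,\rho(t)\prod_{\bm j\in J}\phi\big(\rho(t)(j_0+j_1)\big).$$
As $\rho$ is monotone and $\phi$ is Lipschitz, the supremum and the total variation of $\psi_\beta$ are $O_{\varepsilon,K}(1)$. Also $X\asymp L^2/K^2$. By Lemma \ref{lem7} there are therefore $s,m,\delta$, depending on $\varepsilon$ and $K$ but not on the pencil, such that for large $M$
\begin{equation}\label{uniform}
\|\bm 1_{\mathcal S}-u\|_{U^s}\leq 2\delta\quad\Longrightarrow\quad\E_{\beta\in\mathcal F}|\mathcal P(\bm 1_{\mathcal S})-\mathcal P(u)|\leq\varepsilon .
\end{equation}

\subsection{Conclusion}
Given $\varepsilon$, we choose $\eta$ small in terms of $\varepsilon$. We then choose $K$ large in terms of $\varepsilon$ and $\eta$, and finally $s,m,\delta$ as in \eqref{uniform}.

Consider any infinite set of $M$, with an admissible pencil for each, and let $u$ be given by Lemma \ref{lem5}. We pass from $\mathcal L$ to $\mathcal P(\bm 1_{\mathcal S})$ by \eqref{disc}, to $\mathcal P(u)$ by \eqref{uniform}, and to $\mathcal P(\tilde r)$ by \eqref{lip}. Lemma \ref{lem6} then yields
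$$\lim\E_{\beta\in\mathcal F}\big|\mathcal L(\bm\alpha,X;\phi)-e^{-\int\phi}\big|\leq O(\varepsilon)+O_\varepsilon(\eta^{1/(4d)})+O_{\varepsilon,\eta}(1/K)\leq C\varepsilon .$$
The constant $C$ and our choice of parameters do not depend on the sequence of pencils. So there are only finitely many $M$ for which the average exceeds $2C\varepsilon$ for some admissible pencil. This proves Proposition \ref{prop1}. \qed

\section{Proof of Theorem \ref{thm2}}

We show that the forms supplied by Proposition \ref{prop1} are well spread out. Put $s_0=k-2d+2$, and recall the sets $\mathcal U_n$ from Section \ref{sec3}.

\begin{lemma}\label{lem8}
Let $0<s<s_0$ and $n\geq 1$, and let $\mathcal D\subseteq\R_{>0}^k$ be a closed cube of side $D$. There is a probability measure $\nu$, supported on a compact subset of $\mathcal U_n\cap\operatorname{int}\mathcal D$, that gives mass at most $C(k)(\Delta/D)^s$ to every ball of radius $\Delta$.
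\end{lemma}

\textbf{Proof.} By scaling we may assume $\mathcal D\subseteq[2,\infty)^k$. Apply Proposition \ref{prop1} with $\Phi=\{\phi_1,\dots,\phi_n\}$ and $\varepsilon=1/(8n^2)$. Unless indicated otherwise, implied constants may now depend on everything except $M$ and $\Delta$.

Let $C_3$ be a large constant. For $Y^{-k}\leq\Delta\leq 1$ put
$$N_\beta(\Delta)=\#\{\bm n\in\Z^2:|\bm n|\leq C_3AY,\ |n_1+\beta n_2|\leq C_3\Delta AY\}.$$
For a given $n_2\neq0$, there are $O(|n_2|+\Delta AY)$ values of $n_1$ that can occur. Each confines $\beta$ to an interval of length $2C_3\Delta AY/|n_2|\geq\Delta\geq M^{-k}$. By \eqref{spacing}, this interval contains a proportion $O(\min(1,\Delta AY/|n_2|))$ of $\mathcal F$. Adding the terms with $n_2=0$, we obtain
$$\E_{\beta\in\mathcal F}N_\beta(\Delta)\ll\Delta A^2Y^2=\Delta Y^k .$$
We apply Markov's inequality for dyadic $\Delta$. It shows that all but a proportion $o(1)$ of the $\beta\in\mathcal F$ satisfy
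\begin{equation}\label{regular}
N_\beta(\Delta)\leq(\log M)^2\Delta Y^k\qquad(Y^{-k}\leq\Delta\leq 1).
\end{equation}

Call a triple $(\bm a,\bm b,\beta)$ \emph{good} if the pencil is admissible, \eqref{regular} holds, and
$$\big|\mathcal L(\bm\alpha,X;\phi_j)-e^{-\int\phi_j}\big|\leq\frac1{2n}\qquad(1\leq j\leq n).$$
For large $M$, at least a quarter of all triples are good. Let $\nu_0$ be the law of $\varkappa\bm\alpha$, where $\bm\alpha$ comes from a uniformly chosen good triple and $\varkappa$ is independent and uniform in $[1,1+c]$, for a small $c=c(\mathcal D)>0$. Let $\nu$ be the convolution of $\nu_0$ with the uniform measure on the ball of radius $M^{-k}/\log M$ about the origin.

Scaling does not change the $\Lambda_j$, and the last perturbation moves each $\Lambda_j\leq 2X$ by $o(1)$. So $\nu$ is supported in $\mathcal U_n\cap\operatorname{int}\mathcal D$ for large $M$. Let $\mathfrak B$ be a ball of radius $\Delta$. We distinguish three ranges.

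1) Suppose that $\Delta\geq 1/A$. If all variables other than $\bm a$ are fixed, then $O_k((A\Delta)^k)$ of the $\gg_k(AD)^k$ vectors $\bm a$ lead to a point of $\mathfrak B$. Hence
$$\nu(\mathfrak B)\ll_k\min(1,(\Delta/D)^k)\leq(\Delta/D)^s,$$
with a constant depending only on $k$.

2) Suppose that $M^{-k}\leq\Delta\leq 1/A$, and put $\Delta'=\max(\Delta,Y^{-k})$. We bound $\nu_0(\mathfrak B)$. We may assume that $\mathfrak B$ contains a point $\varkappa_0\bm\alpha_0$ coming from a good triple, with associated map $\pi_0$ and fraction $\beta_0$.

Let $\pi$ belong to any admissible pencil that contributes to $\mathfrak B$. By Lemma \ref{lem3}, its kernel is determined by $k-2$ independent vectors $\bm y$ of length $O(Y)$. These are orthogonal to a point of $\mathfrak B$, so $\bm\alpha_0\cdot\bm y\ll\Delta Y$. The last two implied constants depend only on $k,d,\mathcal D,\mathcal B$. If $C_3$ is large enough, then $\pi_0(\bm y)$ is therefore counted by $N_{\beta_0}(\Delta')$. By Lemma \ref{lem2}a, each fibre of $\pi_0$ contains $O(1)$ vectors of length $O(Y)$. By \eqref{regular}, the number of possible kernels is thus
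$$\ll\big((\log M)^2\Delta'Y^k\big)^{k-2}\leq(\log M)^{2k}A^{2k}\Delta'^{\,k-2}.$$

Given the kernel, $\bm a$ and $\bm b$ lie in its orthogonal lattice. This lattice has rank $2$ and determinant $\asymp A^2$, and it contains two independent vectors of length $O(A)$. So there are $O(1)$ pencils for each kernel, out of $\gg A^{2k}$ pencils in all. For a given pencil, \eqref{minor} confines $(\varkappa,\beta)$ to a square of side $O(\Delta)$. By \eqref{spacing}, this has probability $O(\Delta^2)$. Finally,
$$Y^{-k(k-2)}=A^{-2k}\leq M^{-k(k-2d)}\leq\Delta^{k-2d},$$
so that $\Delta'^{\,k-2}\leq\Delta^{k-2d}$. We conclude that
$$\nu_0(\mathfrak B)\ll(\log M)^{2k}\Delta^{s_0}.$$
This bound is uniform in $\mathfrak B$, so it holds for $\nu$ as well.

3) Suppose that $\Delta<M^{-k}$. The bound for $\nu_0$ at radius $2M^{-k}$ gives
$$\nu(\mathfrak B)\ll(\log M)^{2k}M^{-ks_0}(\Delta M^k\log M)^k\leq(\log M)^{3k}\Delta^{s_0}.$$

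In the last two ranges we have $\Delta\leq 1/M$. Since $s<s_0$, it follows that $\nu(\mathfrak B)\leq(\Delta/D)^s$ there, once $M$ is large enough. \qed

\medskip

To complete the proof of Theorem \ref{thm2}, fix $0<s<s_0$ and a closed cube of side $D_0$ inside the given open set. Give this cube mass $1$. Suppose that we have constructed finitely many cubes of generation $n-1$, all of side $D_{n-1}$, with masses adding up to $1$. Divide each of them into cubes of a common side $D_n$, and distribute its mass among them according to the measure of Lemma \ref{lem8}. Keep the closures of the cubes of positive mass. We take $D_n\leq e^{-n^2}$ so small that all of these lie in $\mathcal U_n$.

The limiting measure is supported in $\mathcal G=\bigcap_n\mathcal U_n$. A cube of generation $n$ has mass $O(C^nD_n^s)$, where $C$ depends only on $k$. A ball of radius $\Delta$ with $D_{n+1}\leq\Delta\leq D_n$ meets $O_k(1)$ cubes of generation $n$. By Lemma \ref{lem8}, its mass is therefore $O(C^{n+1}\Delta^s)$, which is at most $\Delta^{s-o(1)}$ as $\Delta\to0$. The mass distribution principle shows that the support has Hausdorff dimension at least $s$. Letting $s\to s_0$ proves the theorem. \qed

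\end{document}
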